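\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hfill$\Box$\vspace{1em}}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Many chains from few sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnson, Leader and Russell asked how many maximal chains of the Boolean lattice on $n$ elements can lie in a family of $m$ sets. For $m$ exponential in $n$ the question has recently been reduced to a variational problem. We answer it asymptotically for all superlinear and subexponential $m$. With $L=\ln(m/n)$ large, the maximum is $\bigl(\kappa L-\Theta(L^{1/3}+L^2/n)\bigr)^n$, where $\kappa\approx0.843$ is an explicit constant. We also prove that towers of $3$-cubes are exactly optimal, a case that Johnson, Leader and Russell singled out in their conjecture on towers of cubes.
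\end{abstract}

\section{Introduction}

Write $[n]:=\{1,\ldots,n\}$. A \emph{full chain} is a sequence $S_0\subset S_1\subset\cdots\subset S_n$ of subsets of $[n]$ with $|S_j|=j$. For $\A\subseteq\mathcal P([n])$ let $\ch(\A)$ be the number of full chains all of whose members are in $\A$, and let $\ch(n,m)$ be the maximum of $\ch(\A)$ subject to $|\A|\le m$. Our goal is to determine $\ch(n,m)^{1/n}$, the number of choices per step that $m$ sets can offer. We will use the notation
$$H(u):=-u\ln u-(1-u)\ln(1-u),\qquad \kappa:=\exp\Bigl(-1-\int_0^1\ln H(u)\,du\Bigr)\approx0.843 .$$
The letters $c$ and $C$ stand for positive absolute constants that may change from line to line.

The problem is due to Johnson, Leader and Russell \cite{JLR}, who proved that $\ch(n,\alpha2^n)=(\alpha+o(1))\,n!$ for fixed $\alpha$. For smaller families they conjectured that \emph{towers of cubes} are optimal, as Alon and Frankl \cite{AF} had shown, approximately, for chains of two sets. They verified this for cubes of dimension $2$, and pointed to the dimensions $3$ and $n/2$ as the most attractive cases.

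The same quantity governs dynamic programming over subsets, for instance for the travelling salesman problem. There $\A$ is the table kept in memory, and $\ch(\A)$ is the number of permutations examined in one run. This approach goes back to Koivisto and Parviainen \cite{KP}. It led Dallant and Kozma \cite{DK}, and independently Ameli, Nederlof and Wang \cite{ANW}, to families that refute the general conjecture.

The closest work to ours is that of Andoni, Dallant, Kozma and Yu \cite{ADKY}. For fixed $0<\sigma\le1$ the limit
$$D(\sigma):=\lim_{n\to\infty}\bigl(\ch(n,\lfloor2^{\sigma n}\rfloor)/n!\bigr)^{1/n}$$
exists \cite{DK}, and they express it as the value of a variational problem about entropy. They bound this value from above by computed certificates, and from below by a construction which gives $D(\sigma)\ge(1.574-o(1))\sigma$ as $\sigma\to0$. Thus exponential sizes can be treated numerically. These results do not give the asymptotics for families of polynomial size, or more generally of size $2^{o(n)}$.

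We prove that $\ch(n,m)^{1/n}\sim\kappa\ln(m/n)$ whenever $m/n\to\infty$ and $m=2^{o(n)}$, and we find the exact order of the error term, uniformly up to $m=2^n$. In particular, the best possible constant in place of $1.574$ is $e\kappa\ln2\approx1.588$.

Section~\ref{sec:cons} recalls the towers, states the main theorem, and gives the construction for the lower bound. Section~\ref{sec:ent} is auxiliary: it bounds the number of chains of an arbitrary family, with two explicit loss terms. In Section~\ref{sec:large} we show that these losses cannot be small, which proves the upper bound. Section~\ref{sec:three} proves the conjecture for cubes of dimension at most $3$. The Appendix contains the probability estimate needed for the construction.

\section{Construction}\label{sec:cons}

Let $\A_1,\A_2$ be families on disjoint ground sets $V_1,V_2$, each containing a full chain. Their \emph{stack} is $\A_1\cup\{V_1\cup S:S\in\A_2\}$. It has $|\A_1|+|\A_2|-1$ members and $\ch(\A_1)\ch(\A_2)$ full chains. A \emph{tower} is a stack of power sets, and the power set of a $t$-element set is a \emph{$t$-cube}.

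\begin{conjecture}[\cite{JLR}]\label{conj}
A tower whose cubes differ in dimension by at most one has the maximum number of full chains among families of its size.
\end{conjecture}

For large $t$, a tower of $t$-cubes offers $(t!)^{1/t}\sim\ln(m/n)/(e\ln2)$ choices per step, and $1/(e\ln2)\approx0.531$. The truth is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $L_0,c,C>0$ such that, whenever $m\le2^n$ and $L:=\ln(m/n)\ge L_0$,
$$\kappa L-C\Bigl(L^{1/3}+\frac{L^2}n\Bigr)\ \le\ \ch(n,m)^{1/n}\ \le\ \kappa L-c\Bigl(L^{1/3}+\frac{L^2}n\Bigr).$$
\end{theorem}

\begin{corollary}
For fixed $a>1$ we have $\ch(n,\lfloor n^a\rfloor)^{1/n}\sim\kappa(a-1)\ln n$. Moreover, $D(\sigma)=(e\kappa\ln2)\,\sigma-\Theta(\sigma^2)$ for $0<\sigma\le1$.\hfill$\Box$
\end{corollary}

A tower is wasteful because it narrows to one set after each cube. We let the elements arrive at independent random times instead, with overlapping distributions, and keep the sets that are not too unlikely at some moment.

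Let $\Phi:\R\to(0,1)$ be the inverse of $u\mapsto\int_{1/2}^u dv/H(v)$. This integral diverges at $0$ and at $1$, so $\Phi$ is a distribution function, and
$$\Phi'=H(\Phi),\qquad \Phi(-y)=1-\Phi(y).$$
Since $H(u)\ge u$ for $u\le1/2$, we have $\Phi(-y)\le e^{-y}$ for $y\ge0$.

Let $\Lambda$ be a sufficiently large real number, and suppose for now that $10\Lambda\le n\le2\Lambda^2$. Put
$$T:=n/\Lambda,\quad g:=\Lambda^{1/3},\quad R_0:=(-\Lambda,T+\Lambda),\quad y_i:=i/\Lambda,\quad p_i(\tau):=\Phi(\tau-y_i).$$
For $S\subseteq[n]$ and $\tau\in\R$ let
$$I_\tau(S):=-\sum_{i\in S}\ln p_i(\tau)-\sum_{i\notin S}\ln(1-p_i(\tau)).$$
Our family is
$$\W(n,\Lambda):=\{S\subseteq[n]:\ I_\tau(S)\le\Lambda+3g\ \hbox{ for some }\tau\in R_0\}.$$

\begin{proposition}\label{prop:size}
$|\W(n,\Lambda)|\le\Lambda^5e^{\Lambda+3g}$.
\end{proposition}

\begin{proof}
The inequality $H(p)\le p(1-\ln p)$, applied to $p_i$ and to $1-p_i$, gives $|\partial_\tau I_\tau(S)|\le I_\tau(S)+n$. Hence every member of the family satisfies $I_\tau(S)\le\Lambda+3g+1$ at some multiple $\tau\in R_0$ of $\Lambda^{-3}$. There are $O(\Lambda^4)$ such multiples. Each of them accounts for at most $e^{\Lambda+3g+1}$ sets, because $\sum_Se^{-I_\tau(S)}=1$.
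\end{proof}

To count chains, let $X_1,\ldots,X_n$ be independent, with $\Prob(X_i\le\tau)=p_i(\tau)$. The sets $S(\tau):=\{i:X_i\le\tau\}$ almost surely form a full chain. Put $I(\tau):=I_\tau(S(\tau))$. The next identity is the reason for the choice of $\Phi$.

\begin{lemma}\label{lem:density}
The density of $X=(X_1,\ldots,X_n)$ is $\kappa^{-n}\exp\bigl(-\int_\R I(\tau)\,d\tau\bigr)$.
\end{lemma}

\begin{proof}
The contribution of $i$ to $\int I$ is $A(X_i-y_i)$, where
$$A(x):=-\int_{-\infty}^x\ln(1-\Phi)-\int_x^\infty\ln\Phi .$$
As $H'(u)=\ln\frac{1-u}u$, we have $A'=-H'(\Phi)=-(\ln\Phi')'$. So $A+\ln\Phi'$ is constant. Averaging it with respect to the density $\Phi'$, we find that its value is $\int_\R H(\Phi)+\int_0^1\ln H=-\ln\kappa$.
\end{proof}

We therefore want $I(\tau)$ to stay just below the threshold for as long as possible. The cost of this is given by the following lemma, proved in the Appendix.

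\begin{lemma}\label{lem:flat}
For a suitable $C$, the set $\Omega\subseteq\R^n$ of values of $X$ with the following properties has probability at least $e^{-CTg}$:
\begin{itemize}
\item[(a)] all the $X_i$ are in $R_0$, and $\sum_i\dist(X_i,[0,T])\le C\Lambda$;
\item[(b)] $I(\tau)\le\Lambda+3g$ for all $\tau\in R_0$;
\item[(c)] $\int_\R I\ge n-C(Tg+\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{prop:chains}
$\ch(\W(n,\Lambda))\ge(\kappa\Lambda)^ne^{-C(Tg+\Lambda)}$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:density} and~\ref{lem:flat}, the volume of $\Omega$ is at least $(e\kappa)^ne^{-C(Tg+\Lambda)}$. Give $\R^n$ the symmetric weight $\prod_ie^{-\dist(x_i,[0,T])}$. By (a), the weight of $\Omega$ satisfies the same lower bound, with a larger $C$.

Each ordering of the coordinates has total weight
$$(T+2)^n/n!\le(e/\Lambda)^ne^{2\Lambda}.$$
By (a) and (b), each ordering that occurs in $\Omega$ defines a full chain of $\W(n,\Lambda)$. Dividing the two estimates gives the assertion.
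\end{proof}

\noindent\emph{Proof of the lower bound in Theorem~\ref{thm:main}.}
Put $\Lambda:=L-4L^{1/3}$. If $n<10\Lambda$, the claimed bound is negative for $C\ge10$. Otherwise split $[n]$ into $k:=\lceil n/\Lambda^2\rceil$ parts of almost equal sizes $n_j$. Then $10\Lambda\le n_j\le2\Lambda^2$. By Proposition~\ref{prop:size}, the stack of the families $\W(n_j,\Lambda)$ has at most $ke^L\le m$ members. By Proposition~\ref{prop:chains} it has at least
$$(\kappa\Lambda)^n\exp\bigl(-C(n\Lambda^{-2/3}+k\Lambda)\bigr)$$
full chains. Take the $n$-th root, and use $k\Lambda\le\Lambda+n/\Lambda$ and $e^{-x}\ge1-x$.\hfill$\Box$

\section{Entropy}\label{sec:ent}

In this section and the next, $\A\subseteq\mathcal P([n])$ is an arbitrary family with $|\A|\le m\le2^n$ and $\ch(\A)>0$, and $L=\ln(m/n)$ is sufficiently large. We reuse the letters of Section~\ref{sec:cons} for the corresponding objects, starting with $T:=n/L>1$ and $g:=L^{1/3}$.

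Following \cite[Section 3.1]{ADKY}, we give random times to the steps of a random chain, and reveal the arrival times of the elements one by one. We choose the times block by block, so that only $O(L)$ levels of $\A$ matter at any moment.

Write $n=\ell_1+\cdots+\ell_k$ with $k:=\lfloor T\rfloor$ almost equal integers, so that $1\le\ell_j\le3L$. Cut $[0,T]$ into consecutive \emph{blocks} of lengths $\ell_j/L$, and place $\ell_j$ independent uniform points in the $j$-th block. Independently, choose a full chain of $\A$ uniformly at random. If the chain adds $i$ in its $r$-th step, let $X_i$ be the $r$-th smallest of the $n$ points.

The vector $X$ is uniform on a set of volume $\ch(\A)\prod_j(\ell_j/L)^{\ell_j}/\ell_j!$. Since $\ell!\le e\sqrt\ell\,(\ell/e)^\ell$, its differential entropy satisfies
\begin{equation}\label{eq:h}
h(X)\ge\ln\ch(\A)-n\ln L+n-CT\ln L .
\end{equation}

Let $\A_j$ consist of the members of $\A$ whose size is at least $\ell_1+\cdots+\ell_{j-1}$ and at most $\ell_1+\cdots+\ell_j$. For $\tau$ in the $j$-th block, the set $S(\tau):=\{i:X_i\le\tau\}$ is in $\A_j$, and we put $B(\tau):=\ln|\A_j|$. As $\sum_j|\A_j|\le2m$, concavity of the logarithm gives
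\begin{equation}\label{eq:B}
\int_0^TB\le T\ln\Bigl(\sum_j\frac{\ell_j}n|\A_j|\Bigr)\le n+T\ln(6L).
\end{equation}

Let $F_i$ and $f_i$ be the conditional distribution function and density of $X_i$ given $X_1,\ldots,X_{i-1}$. Then $F_i(X_i)$ is uniform on $[0,1]$, and $\sum_i\E f_i=L$ almost everywhere on $[0,T]$. Define
$$\iota_i(\tau):=\begin{cases}-\ln F_i(\tau)&\hbox{if }X_i\le\tau,\\-\ln(1-F_i(\tau))&\hbox{otherwise,}\end{cases}$$
and put $I:=\sum_i\iota_i$ and $V:=\E I=\sum_i\E H(F_i)$.

\begin{lemma}\label{lem:barrier}
For $\tau\in[0,T]$ we have $V(\tau)\le B(\tau)$ and
$$\E|I(\tau)-B(\tau)|\le B(\tau)-V(\tau)+2.$$
\end{lemma}

\begin{proof}
Let $\tau$ be in the $j$-th block, and let $N_i$ count the members of $\A_j$ that agree with $S(\tau)$ on $[i]$. Splitting the sets counted by $N_{i-1}$ according to whether they contain $i$, we get
$$\E\bigl(N_ie^{\iota_i(\tau)}\mid X_1,\ldots,X_{i-1}\bigr)\le N_{i-1}.$$
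As $N_0=|\A_j|$ and $N_n=1$, it follows that $\E e^{I(\tau)-B(\tau)}\le1$. Jensen's inequality gives the first assertion, and $|x|\le-x+2e^x$ gives the second.
\end{proof}

The distance of $F_i$ from a solution of $F'=H(F)$ is measured by
$$\delta_i:=f_i\ln\frac{f_i}{H(F_i)}-f_i+H(F_i),\qquad\Delta_i:=\int_0^T\delta_i ,$$
where the first term of $\delta_i$ is $0$ when $f_i=0$. From $\ln x\le x-1$ with $x=\sqrt{H(F_i)/f_i}$ we get
\begin{equation}\label{eq:hell}
\delta_i\ge\bigl(\sqrt{f_i}-\sqrt{H(F_i)}\bigr)^2 .
\end{equation}
The two losses of $\A$ are the nonnegative numbers
$$\Gamma:=\int_0^T(B-V),\qquad\Delta:=\sum_i\E\Delta_i .$$

\begin{proposition}\label{prop:loss}
$\ln\ch(\A)\le n\ln(\kappa L)-\Gamma-\Delta+CT\ln L$.
\end{proposition}

\begin{proof}
The substitution $u=F_i(\tau)$ gives $\int f_i\ln H(F_i)=\int_0^1\ln H$. Therefore
$$-\int f_i\ln f_i=\ln\kappa+\int H(F_i)-\Delta_i .$$
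By the chain rule, $h(X)=n\ln\kappa+\int_0^TB-\Gamma-\Delta$. Now apply (\ref{eq:h}) and (\ref{eq:B}).
\end{proof}

This already shows that $\ch(n,m)^{1/n}\le\kappa L+C\ln L$, so the construction has the right leading term.

\section{Case of large $m/n$}\label{sec:large}

We now show that both error terms of the construction are necessary. The first arises because $I(\tau)$ fluctuates over short periods, whereas Lemma~\ref{lem:barrier} keeps it close to the step function $B$ unless $\Gamma$ is large.

We use Burkholder's inequality \cite{Bur}: if $d_1,\ldots,d_n$ are martingale differences and $x>0$, then
\begin{equation}\label{eq:bur}
x\,\Prob\Bigl(\sum_id_i^2\ge x^2\Bigr)\le3\,\E\Bigl|\sum_id_i\Bigr| .
\end{equation}

\begin{lemma}\label{lem:bulk}
$\Gamma+\Delta\ge cTg$.
\end{lemma}

\begin{proof}
We may suppose $\Delta\le Tg$. Let $\varepsilon:=\alpha/g$, where the absolute constant $0<\alpha\le1$ is chosen at the end and $L$ is large in terms of $\alpha$. The constants in the two claims below do not depend on $\alpha$. Write
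$$\nabla\phi(\tau):=\phi(\tau+\varepsilon)-2\phi(\tau)+\phi(\tau-\varepsilon).$$
Let $R$ be the set of $\tau$ for which $[\tau-\varepsilon,\tau+\varepsilon]$ lies in the interior of a block. Decompose $I=W+M$, where $W:=\sum_iH(F_i)$.

\medskip\noindent{\bf Claim 1}: $\int_\R\E|\nabla W|\le C\alpha Tg$.

\medskip
Let $Q(u):=H'(u)H(u)$ for $1/L\le u\le1-1/L$, and $Q(u):=0$ otherwise. The derivative of $H'H$ is integrable on $[0,1]$, so $Q$ has total variation at most $C$. The same holds for $Q(F_i)$, since $F_i$ is monotone. Write $(H(F_i))'=Q(F_i)+\rho_i$. From $\nabla\phi(\tau)=\int_\tau^{\tau+\varepsilon}(\phi'(s)-\phi'(s-\varepsilon))\,ds$ we get
$$\int|\nabla H(F_i)|\le C\varepsilon^2+2\varepsilon\int|\rho_i| .$$
The times at which $F_i\notin[1/L,1-1/L]$ contribute $2H(1/L)$ to $\int|\rho_i|$. At the other times $|H'(F_i)|\le\ln L$, and by (\ref{eq:hell}),
$$|\rho_i|=|H'(F_i)|\,|f_i-H(F_i)|\le|H'(F_i)|\bigl(2\sqrt{f_i\delta_i}+\delta_i\bigr).$$
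Since $\int H'(F_i)^2f_i=\int_0^1H'^2<\infty$, the Cauchy--Schwarz inequality yields
$$\int|\rho_i|\le C\bigl(\sqrt{\Delta_i}+\Delta_i\ln L+L^{-1}\ln L\bigr).$$
Summing over $i$ and taking expectations,
$$\int\E|\nabla W|\le Cn\varepsilon^2+C\varepsilon\bigl(\sqrt{n\Delta}+\Delta\ln L+T\ln L\bigr).$$
As $n=Tg^3$ and $\Delta\le Tg$, this proves the claim.

\medskip\noindent{\bf Claim 2}: $\int_R\E|\nabla M|\ge c\sqrt\alpha\,Tg$.

\medskip
For fixed $\tau\in R$, $\nabla M(\tau)$ is the sum of the martingale differences $d_i:=\nabla(\iota_i-H(F_i))(\tau)$. When $0<F_i(\tau)<1$ we have
$$\iota_i(\tau)-H(F_i(\tau))=H'(F_i(\tau))\bigl(\one[X_i\le\tau]-F_i(\tau)\bigr).$$
Suppose that $X_i\in(\tau,\tau+\varepsilon]$ and that $F_i$ takes the values $u_-,u_0,u_+\in(0,1)$ at $\tau-\varepsilon,\tau,\tau+\varepsilon$. Then
$$d_i=H'(u_+)(1-u_+)+2H'(u_0)u_0-H'(u_-)u_- .$$
This equals $\ln3>1$ when all three values are $1/4$. Fix an absolute constant $0<\beta<1/10$ such that it is at least $1$ whenever all three are within $2\beta$ of $1/4$.

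Call $i$ \emph{regular} if $|F_i(X_i)-1/4|\le\beta$ and $\Delta_i\le\beta/4$. The expected number of regular elements is at least $2\beta n-4\Delta/\beta\ge\beta n$. If $F_i$ grows by more than $\beta$ on an interval of length $2\varepsilon$, then (\ref{eq:hell}) and the triangle inequality for the $2$-norm give $\Delta_i\ge(\sqrt\beta-\sqrt{2\varepsilon})^2>\beta/4$. Consequently $\sum_id_i^2\ge N(\tau)$, where $N(\tau)$ is the number of regular $i$ with $X_i\in(\tau,\tau+\varepsilon]$.

The number of all points in $(\tau,\tau+\varepsilon]$ is a sum of independent indicators with mean at most $L\varepsilon$, and $L\varepsilon\ge1$. So $\E N(\tau)\le L\varepsilon$ and $\E N(\tau)^2\le2(L\varepsilon)^2$. On the other hand, $\int_{-\varepsilon}^T\E N\ge\varepsilon\beta n=\beta TL\varepsilon$. Since $[-\varepsilon,T]\setminus R$ has measure at most $3\varepsilon T$, we get $\int_R\E N\ge\beta TL\varepsilon/2$.

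Put $P(\tau):=\Prob(N(\tau)\ge\beta L\varepsilon/4)$. By Cauchy--Schwarz, $\E N\le\beta L\varepsilon/4+L\varepsilon\sqrt{2P}$. Hence $\int_R\sqrt{2P}\ge\beta T/4$, and so $\int_RP\ge\beta^2T/32$. Finally, (\ref{eq:bur}) gives
$$\E|\nabla M(\tau)|\ge c\sqrt{L\varepsilon}\,P(\tau)=c\sqrt\alpha\,g\,P(\tau),$$
and the claim follows.

\medskip
On $R$ we have $\nabla B=0$. Lemma~\ref{lem:barrier} and the two claims now give
$$4\Gamma+8T\ge\int_R\E|\nabla(I-B)|=\int_R\E|\nabla I|\ge(c\sqrt\alpha-C\alpha)Tg .$$
Choose $\alpha$ so that $c\sqrt\alpha-C\alpha>0$. Since $g$ is large, the lemma follows.
\end{proof}

The second error term is paid at the beginning of the chain.

\begin{lemma}\label{lem:end}
$\Delta\ge cL$.
\end{lemma}

\begin{proof}
We first show that, for an absolute constant $C_1\ge8$ and all $i$ and $\tau\ge0$,
\begin{equation}\label{eq:start}
H(F_i(\tau))\le\tfrac18F_i(\tau+1)+C_1F_i(\tau)+C_1\Delta_i .
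\end{equation}
Put $u:=F_i(\tau)$. By taking $C_1$ large, we may suppose that $u$ is positive and smaller than any given constant, and that $\Delta_i\le H(u)/8$. We have to prove $F_i(\tau+1)\ge8H(u)$. This is clear if $F_i(\tau+1)>1/2$. Otherwise $H(F_i)$ is nondecreasing on $[\tau,\tau+1]$. By (\ref{eq:hell}) we have $f_i\ge H(F_i)/2-\delta_i$. Integrating over the two halves of this interval gives first $F_i(\tau+1/2)\ge H(u)/8$, and then
$$F_i(\tau+1)\ge\tfrac14H\bigl(H(u)/8\bigr)-\tfrac18H(u).$$
For small $u$ this is at least $8H(u)$, because $H(v)/v\to\infty$ as $v\to0$. So (\ref{eq:start}) holds.

Sum (\ref{eq:start}) over $i$ and use $\sum_i\E F_i(s)\le Ls$. For $0\le\tau\le\tau_0:=1/(8C_1)$ we obtain $V(\tau)\le3L/8+C_1\Delta$. Thus either $\Delta\ge L/(8C_1)$, or $V\le L/2$ on $[0,\tau_0]$. In the second case, (\ref{eq:hell}) and the triangle inequality give
$$\sum_i\E\delta_i\ge\bigl(\sqrt L-\sqrt V\bigr)^2\ge L/12$$
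almost everywhere on $[0,\tau_0]$, and so $\Delta\ge\tau_0L/12$.
\end{proof}

\noindent\emph{Proof of the upper bound in Theorem~\ref{thm:main}.}
By Lemmas~\ref{lem:bulk} and~\ref{lem:end}, $\Gamma+\Delta\ge c(Tg+L)$. For large $L$ this absorbs the term $CT\ln L$ of Proposition~\ref{prop:loss}. Hence $\ch(\A)^{1/n}\le\kappa Le^{-x}$ with $x=c(g/L+L/n)$. We may suppose $x\le1$, and then $e^{-x}\le1-x/2$.\hfill$\Box$

\section{Case $t\le3$}\label{sec:three}

Towers of $1$-cubes and $2$-cubes are optimal by the bound $\ch(\A)\le2^{|\A|-n-1}$ of \cite{JLR}. The next theorem proves Conjecture~\ref{conj} in all the other cases where the cubes have dimension at most $3$.

\begin{theorem}\label{thm:three}
Every family $\A\subseteq\mathcal P([n])$ of $m$ sets satisfies
$$\ch(\A)\le3^n\,(9/2)^{(m-4n-1)/5}.$$
Equality holds if and only if $\A$ is a tower of $2$-cubes and $3$-cubes.
\end{theorem}

\begin{proof}
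Put $q:=(9/2)^{1/5}=1.3509\ldots$ and $\psi(w):=3q^{w-4}$. Then $\psi(1)>1.21$, $\psi(2)>1.64$, $\psi(3)>2.22$, and
$$\psi(1)\psi(2)=2,\qquad\psi(1)\psi(3)^2=6 .$$
Suppose $\ch(\A)>0$, and let $w_j$ be the number of members of size $j$. The asserted bound is $\prod_{j=1}^n\psi(w_j)$.

Deleting a set that is on no full chain makes this bound strictly smaller, so suppose there is no such set. If $w_j=1$ for some $0<j<n$, then $\A$ is a stack, and both sides of the inequality are multiplicative. It therefore suffices to treat the case where $w_j\ge2$ for all $0<j<n$, and to show that equality then holds only for the $2$-cube and the $3$-cube.

For $n=1$ the inequality is strict, and for $n=2$ we have the $2$-cube. Let $n=3$. If $w_1=w_2=2$, there are at most $3<2\psi(2)$ chains. If $\{w_1,w_2\}=\{2,3\}$, there are at most $4<2\psi(3)$. If $w_1=w_2=3$, we have the $3$-cube.

Let now $n\ge4$. Let $M_j$ be the inclusion matrix between the levels $j-1$ and $j$ of $\A$. Let $v$ be the vector that counts the chains from $\emptyset$ to each member of level $2$, and let $v'$ count those from each member of level $n-2$ to $[n]$. Then
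$$\ch(\A)=v^{\top}M_3\cdots M_{n-2}\,v',$$
where the product of matrices is empty if $n=4$. We estimate the Euclidean and operator norms of the factors.

\medskip\noindent{\bf Claim 1}: $\|v\|^2<\psi(1)\psi(w_1)^2\psi(w_2)$, and symmetrically for $v'$.

\medskip
The entries of $v$ are at most $2$. If $w_1\ge3$, it suffices that $4w_2<6\psi(w_2)$. This is true for $w_2=2,3,4$, and then for larger values because $q>5/4$. If $w_1=2$, at most one entry is $2$, so it suffices that $w_2+3<2\psi(2)\psi(w_2)$. This is true for $w_2=2$, and then for larger values because $q>6/5$.

\medskip\noindent{\bf Claim 2}: $\|M_j\|^2\le\psi(w_{j-1})\psi(w_j)$ for $3\le j\le n-2$.

\medskip
After transposing if necessary, the matrix $M=M_j$ has $w$ rows and $w'$ columns, where $2\le w\le w'$. Put $s:=w+w'$. The right-hand side is $9q^{s-8}$. It exceeds $2.70$, $3.65$ and $4.93$ for $s=4,5,6$ respectively, and it exceeds $s-1$ for $s\ge7$.

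Two rows of $M$ have at most one $1$ in common, so the row sums of $MM^\top$ are at most $s-1$. This settles $s\ge7$. If no row of $M$ consists entirely of ones, these sums are at most $s-2$, which is also enough for $s\le6$. In the remaining case $s\le6$, one row consists of ones, and each other row has at most one $1$. Then $MM^\top$ is entrywise at most
$$\begin{pmatrix}w'&1\\1&1\end{pmatrix}\ \hbox{ if }w=2,\qquad\begin{pmatrix}3&1&1\\1&1&1\\1&1&1\end{pmatrix}\ \hbox{ if }w=w'=3 .$$
The largest eigenvalues of these matrices are at most $w'+0.62$ and $4$ respectively. This proves the claim.

\medskip
Multiplying the estimates gives $\ch(\A)^2<\prod_{j=1}^n\psi(w_j)^2$, as required.
\end{proof}

\noindent{\bf Conclusion}: The growth rate $\ch(n,m)^{1/n}$ is asymptotic to $\kappa\ln(m/n)$ for all superlinear and subexponential $m$, and the order of the error is known. Towers are exactly optimal up to dimension $3$. We have not determined the extremal families for larger sizes, nor the first dimension in which Conjecture~\ref{conj} fails.

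\section*{APPENDIX: proof of Lemma~\ref{lem:flat}}

We return to the notation of Section~\ref{sec:cons}. We will show that the fluctuation of $I$ is usually close to one of a few functions, select one of these by the pigeonhole principle, and cancel it by a small change of time. This is modelled on the relation between metric entropy and small ball probabilities for Gaussian measures \cite{KL}.

We use three classical inequalities (see \cite{BLM,LT}). Let $\zeta_i$ be independent and centred, with total variance $v$, and let $q\ge2$ be even.
\begin{itemize}
\item[--] Rosenthal: $\E(\sum\zeta_i)^q\le C_q(v^{q/2}+\sum\E\zeta_i^q)$.
\item[--] Bernstein: if $|\zeta_i|\le b$, then $\Prob(|\sum\zeta_i|>x)\le2e^{-x^2/(2v+bx)}$.
\item[--] L\'evy: if the $\zeta_i$ are symmetric, then $\E\max_k(\sum_{i\le k}\zeta_i)^q\le2\,\E(\sum\zeta_i)^q$.
\end{itemize}

Put $V(\tau):=\E I(\tau)=\sum_i\Phi'(\tau-y_i)$, $Z:=I-V$ and $K:=[1,T-3]$. The total variation of $\Phi'$ is less than $2$, so $V(\tau)$ is within $2$ of $\Lambda(\Phi(\tau)-\Phi(\tau-T))$. Also, $n-\int_KV=\sum_i\Prob(X_i\notin K)$. Therefore
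\begin{equation}\label{eq:V}
V\le\Lambda+2\ \hbox{ on }\R,\qquad V\le\Phi(3)\Lambda+2\ \hbox{ outside }K,\qquad\int_KV\ge n-C\Lambda .
\end{equation}
For a closed interval $J$ write $\osc_JZ:=\sup_JZ-\inf_JZ$.

\medskip\noindent{\bf Claim 1}: For even $q\ge2$, all $\tau$, and $1/\Lambda\le|J|\le1$,
$$\E Z(\tau)^q\le C_q\Lambda^{q/2},\qquad\E(\osc_JZ)^q\le C_q(\Lambda|J|)^{q/2}.$$

Let $\iota_i(\tau)$ be the term of $I(\tau)$ that belongs to $i$. It jumps by $w_i:=H'(p_i(X_i))$ at time $X_i$. Its derivative $\iota_i'$ is $H(p_i)/(1-p_i)$ before that time and $-H(p_i)/p_i$ after it. Each of $\E\iota_i(\tau)^q$, $\E\iota_i'(\tau)^q$ and $H'(p_i(\tau))^qH(p_i(\tau))$ is at most
$$C_q\min(p_i(\tau),1-p_i(\tau))^{1/2}\le C_qe^{-|\tau-y_i|/2},$$
so each has sum at most $C_q\Lambda$ over $i$. Rosenthal's inequality gives the first assertion. It gives the same bound for the moments of $Y(\tau):=\sum_i(\iota_i'(\tau)-\E\iota_i'(\tau))$.

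Let $J=[a,b]$ and $\eta_i(\tau):=w_i\one[a<X_i\le\tau]$. For $\tau\in J$,
$$Z(\tau)-Z(a)=\sum_i\bigl(\eta_i(\tau)-\E\eta_i(\tau)\bigr)+\int_a^\tau Y .$$
The $q$-th moment of $\int_J|Y|$ is at most $C_q|J|^q\Lambda^{q/2}$, which is small enough. For the sum, symmetrize with independent random signs $\epsilon_i$. Then apply L\'evy's inequality conditionally on $X$, taking the terms in order of arrival. This gives
$$\E\sup_{\tau\in J}\Bigl(\sum_i(\eta_i(\tau)-\E\eta_i(\tau))\Bigr)^q\le2^{q+1}\,\E\Bigl(\sum_i\epsilon_i\eta_i(b)\Bigr)^q .$$
Since $\sum_i\E\eta_i(b)^q=\int_J\sum_iH'(p_i)^qH(p_i)\le C_q\Lambda|J|$ for every even $q\ge2$, Rosenthal's inequality completes the proof of the claim.

\medskip
Fix a nonnegative Lipschitz function $\chi$, supported on $[-2,-1]$, such that $\int\chi\,H'(\Phi)\,\Phi'=1$. This is possible because $H'(\Phi)>0$ there. Define
$$G(\tau,x):=\sum_iH'(p_i(\tau))\Bigl(\one\bigl[X_i\le\tau+x\chi(\tau-y_i)/\Lambda\bigr]-\one[X_i\le\tau]\Bigr).$$

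\noindent{\bf Claim 2}: With probability $1-o(1)$ as $\Lambda\to\infty$, we have $|G(\tau,x)-x|\le g$ for all $\tau\in[0,T-2]$ and $|x|\le2\Lambda^{0.6}$.

\medskip
Only the $O(\Lambda)$ indices with $y_i\in[\tau+1,\tau+2]\subseteq[1,T]$ contribute, and their coefficients are bounded. For fixed $(\tau,x)$, Taylor's formula and a Riemann sum give
$$\E G=x+O(|x|/\Lambda+x^2/\Lambda)=x+O(\Lambda^{0.2}).$$
The variance is $O(\Lambda^{0.6})$. By Bernstein's inequality, $|G-x|\le g/2$ except with probability $2\exp(-c\Lambda^{1/15})$.

Cut the range of $(\tau,x)$ into polynomially many cells of sides at most $1/\Lambda$ and $1$. Within a cell, the relevant coefficients and thresholds vary by $O(1/\Lambda)$. So $G$ varies by at most $C(1+N)$, where $N$ counts the relevant $i$ for which one of the two indicators is not constant on the cell. This $N$ is a sum of independent indicators with bounded mean, so $C(1+N)\le g/2$ except with probability $2e^{-cg}$. A union bound proves the claim.

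\medskip
Next we approximate $Z$. Cut $K$ into $d:=\lceil|K|g\rceil\le Tg$ equal closed intervals, said to be of \emph{depth} $0$. Repeatedly halve every interval $J$ with $\osc_JZ>g$ and $|J|>\Lambda^{-1/2}$, each halving increasing the depth by one. Call the resulting intervals \emph{final}.

\medskip\noindent{\bf Claim 3}: With probability at least $1/2$, the conclusion of Claim 2 and all of the following hold:
\begin{itemize}
\item[(i)] $X$ has property (a), and $|Z|\le\Lambda^{0.6}$ on $R_0$;
\item[(ii)] $\osc_JZ\le g$ for every final $J$;
\item[(iii)] the sum of $2^{{\rm depth}(J)}$ over the final $J$ is at most $Cd$.
\end{itemize}

By the exponential tails of $\Phi$, all the $X_i$ lie in $R_0$ with probability $1-o(1)$, and $\E\sum_i\dist(X_i,[0,T])=O(\Lambda)$. So (a) has probability at least $0.9$ for large $C$. The bound on $Z$ has probability $1-o(1)$, by Claim 1 with $q=20$ applied to $O(\Lambda)$ unit intervals.

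Condition (ii) can fail only on one of $O(\Lambda^{3/2})$ intervals, of length between $\Lambda^{-1/2}/2$ and $\Lambda^{-1/2}$. By Claim 1 with $q=24$, it fails on each of them with probability $O(\Lambda^{-2})$.

By Claim 1 with $q=6$, each of the $d2^k$ possible intervals of depth $k$ is halved with probability at most $C8^{-k}$. So the sum in (iii) has expectation at most $d+Cd\sum_k4^k8^{-k}=O(d)$. Thus (iii) has probability at least $0.9$ for large $C$, and the claim follows.

\medskip
On the event of Claim 3 define a continuous function $z$ as follows. At the endpoints of the final intervals, $z$ is $-Z$ rounded to the nearest multiple of $g$. It is linear on each final interval, on $[0,1]$ and on $[T-3,T-2]$, and it vanishes outside $(0,T-2)$. Its increment on a final interval is one of $0,\pm g,\pm2g$. A final interval of depth $k$ has length at least $2^{-k-1}/g$ and at least $\Lambda^{-1/2}/2$. Hence
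\begin{equation}\label{eq:z}
\begin{gathered}
|z+Z|\le3g/2\ \hbox{ on }K,\qquad|z|\le2\Lambda^{0.6},\qquad|z'|\le4\Lambda^{5/6},\\
\int(z^2+z'^2)\le C\Lambda Tg .
\end{gathered}
\end{equation}
The function $z$ is determined by a binary forest with $O(d)$ nodes, by the increments, and by $z(1)$, which has at most $\Lambda$ possible values. So there are at most $e^{CTg}$ possibilities for $z$. We can therefore \emph{fix} a function $z$ and an event $E$, with $\Prob(E)\ge e^{-CTg}$, on which the conclusions of Claim 3 and (\ref{eq:z}) hold.

Put
$$\theta_i(\tau):=\tau+z(\tau)\chi(\tau-y_i)/\Lambda .$$
By (\ref{eq:z}) this is an increasing bijection of $\R$, equal to the identity outside $(0,T-2)$. Let $X_i^*:=\theta_i^{-1}(X_i)$, and let $I^*$ be the function $I$ computed from $X^*$. Adding $i$ to a set changes $I_\tau$ by $H'(p_i(\tau))$. Hence $I^*(\tau)=I(\tau)+G(\tau,z(\tau))$ on $[0,T-2]$, and $I^*=I$ elsewhere.

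On $E$ it follows that $|I^*-V|\le5g/2$ on $K$, and that $|I^*-V|\le4\Lambda^{0.6}$ on $R_0$. Together with (\ref{eq:V}) and $I^*\ge0$, this gives (b) and (c) for $X^*$. Property (a) is not affected by the change of time. So $X^*\in\Omega$ whenever $E$ occurs.

It remains to compare the laws of $X^*$ and $X$. Since $z$ is fixed, the $X_i^*$ are independent. The density of $X_i^*$ divided by that of $X_i$ is
$$r_i(\tau)=\theta_i'(\tau)\,\frac{\Phi'(\theta_i(\tau)-y_i)}{\Phi'(\tau-y_i)}.$$
It equals $1$ unless $\tau-y_i\in[-2,-1]$, and so $|r_i-1|\le C(|z|+|z'|)/\Lambda$ almost everywhere. As $\E r_i(X_i)=1$, the bounds (\ref{eq:V}) and (\ref{eq:z}) give
$$\E\prod_ir_i(X_i)^2\le\exp\Bigl(\sum_i\E(r_i(X_i)-1)^2\Bigr)\le\exp\Bigl(\frac C{\Lambda^2}\int(z^2+z'^2)V\Bigr)\le e^{CTg}.$$
Finally, by Cauchy--Schwarz,
$$\Prob(E)\le\Prob(X^*\in\Omega)=\E\Bigl(\one[X\in\Omega]\prod_ir_i(X_i)\Bigr)\le\Prob(X\in\Omega)^{1/2}e^{CTg}.$$
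Thus $\Prob(X\in\Omega)\ge e^{-CTg}$ for a suitable $C$.\hfill$\Box$

\end{document}
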